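\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\GL{\operatorname{GL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\Par{\operatorname{Par}}
\newcommand\mult{\operatorname{mult}}
\newcommand\wt{\operatorname{wt}}
\newcommand\pos{\operatorname{pos}}
\newcommand\rk{\operatorname{rank}}
\newcommand\nlss{\operatorname{NL-sat}}
\newcommand\spss{\mathfrak{sp}\operatorname{-sat}}
\newcommand\Bo{\mathsf B}
\newcommand\lb{\mathfrak b}
\newcommand\HW{\mathcal H}
\newcommand\cU{\mathcal U}
\newcommand\cW{\mathcal W}
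\newcommand\cE{\mathcal E}

\title{Newell-Littlewood numbers: cones and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Gao, Orelowitz, Ressayre and Yong proved that the saturated Newell-Littlewood
cone is the tensor cone of the symplectic group, even outside the stable range.
Their argument compares the defining inequalities of these cones. We work instead
with polynomials in three square matrices, and obtain:
\begin{itemize}
\item a short proof of their theorem, in which classical invariant theory
reduces the claim to the nonvanishing of a sum of real squares; and
\item an independent, direct proof of their description of the cone by extended
Horn inequalities.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n\geq 1$, and let $\Par_n$ be the set of partitions with at most $n$ parts.
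The \emph{Newell-Littlewood number} \cite{Newell,Littlewood} of
$\lambda,\mu,\nu\in\Par_n$ is built from Littlewood-Richardson coefficients:
\[
N_{\lambda,\mu,\nu}=\sum_{\alpha,\beta,\gamma\in\Par_n}
c_{\alpha,\beta}^{\lambda}\,c_{\beta,\gamma}^{\mu}\,c_{\gamma,\alpha}^{\nu}.
\]
For $m\geq n$, regard $\Par_n$ as a subset of $\Par_m$ by adding zeros. Let
$V(\lambda)$ be the irreducible $\Sp(2m,\CC)$-module of highest weight
$\lambda\in\Par_m$. These modules are self-dual, so the multiplicity of $V(\nu)$
in $V(\lambda)\otimes V(\mu)$ is
\[
\mult^m_{\lambda,\mu,\nu}=\dim\big(V(\lambda)\otimes V(\mu)\otimes V(\nu)\big)^{\Sp(2m,\CC)}.
\]
Write $\Par_n^\QQ$ for the weakly decreasing $n$-tuples of nonnegative rational
numbers. The two cones to be compared are
\begin{align*}
\nlss(n)&=\{(\lambda,\mu,\nu)\in(\Par_n^\QQ)^3: N_{t\lambda,t\mu,t\nu}>0\text{ for some }t\},\\
\spss(m)&=\{(\lambda,\mu,\nu)\in(\Par_m^\QQ)^3: \mult^m_{t\lambda,t\mu,t\nu}>0\text{ for some }t\},
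\end{align*}
where $t$ ranges over the positive integers that clear the denominators.

When $m\geq 2n$, one has $\mult^m_{\lambda,\mu,\nu}=N_{\lambda,\mu,\nu}$ on
$(\Par_n)^3$ \cite{Koike}. For smaller $m$ these numbers need not even have the
same support. Nevertheless, S.~Gao-G.~Orelowitz-N.~Ressayre-A.~Yong showed that
the cones agree:

\begin{theorem}[{\cite[Theorem~1.1]{GORY}}]\label{th:cones}
If $m\geq n\geq 1$, then $\nlss(n)=\spss(m)\cap(\Par_n^\QQ)^3$.
\end{theorem}

The proof in \cite{GORY} starts from the inequalities for $\spss(n)$ due to
P.~Belkale-S.~Kumar \cite{BK06}. It transports each of them to $\Sp(2m,\CC)$,
using the deformed cup product on isotropic Grassmannians and results of
N.~Ressayre \cite{Res10,Res12}. The opposite inclusion uses the eigenvalue
interpretation of tensor cones. Our proof needs none of this. We establish the
following integral statement directly.

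\begin{theorem}\label{th:double}
Let $m\geq n\geq 1$ and $\lambda,\mu,\nu\in\Par_n$. Then
\[
\mult^m_{\lambda,\mu,\nu}>0\ \Longrightarrow\ N_{\lambda,\mu,\nu}>0\
\Longrightarrow\ \mult^m_{2\lambda,2\mu,2\nu}>0.
\]
\end{theorem}

Here is the idea. The number $N_{\lambda,\mu,\nu}$ is the dimension of a space of
polynomials in three $n\times n$ matrices, and $\mult^m_{\lambda,\mu,\nu}$ is the
dimension of its restriction to a set of Gram matrices. A polynomial $f$ in this
space may restrict to zero. We therefore replace it by a quadratic expression in
its first nonvanishing derivatives. The new polynomial has twice the weight, and
at a suitable real Gram matrix it is, up to sign, a nonzero sum of squares. The
proof occupies Sections~\ref{sec:hw} and~\ref{sec:proof}. Its inputs are the
Cauchy formula, the Borel-Weil theorem, and the first fundamental theorem of
invariant theory.

The model in Section~\ref{sec:hw} is classical. It is close to the derivation of
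the stable rule from dual pairs by R.~Howe-E-C.~Tan-J.~Willenbring \cite{HTW},
and to S.~Sam's use of symmetric quivers \cite{Sam}. Our quadratic expression is
a relative of the transvectants of binary forms. The statement of
Theorem~\ref{th:double} also follows from Theorem~\ref{th:cones} together with
the saturation factor $2$ for symplectic groups \cite{BK10,Sam}. The new
ingredient is the argument of Section~\ref{sec:proof}.

In \cite{GORY}, a minimal list of inequalities for $\nlss(n)$, an eigenvalue
interpretation and a factorization rule are derived from Theorem~\ref{th:cones}
and earlier results on $\Sp(2n,\CC)$. We leave those derivations as they are. The
minimal list is then used to prove the recursive description below, and for that
result we give a second direct argument.

Put $[n]=\{1,\dots,n\}$. For $A=\{i_1<\dots<i_a\}\subseteq[n]$, let
$|\lambda_A|=\sum_{i\in A}\lambda_i$ and $\tau(A)=(i_a-a,\dots,i_1-1)$. For six
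partitions $\kappa_i$ indexed by $\ZZ/6\ZZ$, let
\[
N_{\kappa_1,\dots,\kappa_6}=\sum_{\alpha_1,\dots,\alpha_6}\ \prod_{i\in\ZZ/6\ZZ}
c^{\kappa_i}_{\alpha_i,\alpha_{i+1}}.
\]

\begin{theorem}[{\cite[Theorem~1.5]{GORY}}]\label{th:horn}
A triple $(\lambda,\mu,\nu)\in(\Par_n^\QQ)^3$ lies in $\nlss(n)$ exactly when
\begin{equation}\label{eq:horn}
|\lambda_{A'}|+|\mu_{B'}|+|\nu_{C'}|\leq|\lambda_A|+|\mu_B|+|\nu_C|
\end{equation}
for all $A,A',B,B',C,C'\subseteq[n]$ satisfying
\begin{enumerate}
\item $A\cap A'=B\cap B'=C\cap C'=\emptyset$;
\item $|A|=|B'|+|C'|$, $|B|=|C'|+|A'|$ and $|C|=|A'|+|B'|$;
\item $N_{t\tau(A),t\tau(C'),t\tau(B),t\tau(A'),t\tau(C),t\tau(B')}>0$ for some
integer $t\geq 1$.
\end{enumerate}
\end{theorem}

These \emph{extended Horn inequalities} were introduced, and shown to be
necessary, in \cite{GOY}. J.~Min \cite{Min} proved that Newell-Littlewood numbers
are saturated when $|\lambda|+|\mu|+|\nu|$ is even, and combined this with
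Theorem~\ref{th:horn} to characterize their nonvanishing. We prove
Theorem~\ref{th:horn} in Section~\ref{sec:horn}, which is not needed for
Theorem~\ref{th:cones} and does not use it.

\section{Generalities on highest weight vectors}\label{sec:hw}

\subsection{Triples of matrices}\label{sec:triples}
Let $G=\GL(n,\CC)^3$, and let $\Bo\subset G$ consist of the triples of upper
triangular matrices. The group $G$ acts on the right on $Y=\Mat_n(\CC)^3$ by
\[
(P,Q,R)\cdot g=(g_1^\top Pg_2,\ g_2^\top Qg_3,\ g_3^\top Rg_1).
\]
For $b$ upper triangular, write $b^\lambda=\prod_k b_{kk}^{\lambda_k}$. Given
$\lambda,\mu,\nu\in\Par_n$, let $\chi(b)=b_1^\lambda b_2^\mu b_3^\nu$ for
$b\in\Bo$. The highest weight vectors of weight $\chi$ in $\CC[Y]$ form the space
\[
\HW_{\lambda,\mu,\nu}=\{f\in\CC[Y]: f(y\cdot b)=\chi(b)f(y)\text{ for all }y\in Y,\ b\in\Bo\}.
\]
Let $S_\alpha$ be the irreducible $\GL(n,\CC)$-module of highest weight $\alpha$.
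The Cauchy formula \cite[Section~5.6]{GW} states that
$\CC[\Mat_n]=\bigoplus_{\alpha\in\Par_n}S_\alpha\boxtimes S_\alpha$. Applying it
to each of $P,Q,R$ gives
\[
\CC[Y]=\bigoplus_{\alpha,\beta,\gamma}(S_\alpha\otimes S_\beta)\boxtimes
(S_\beta\otimes S_\gamma)\boxtimes(S_\gamma\otimes S_\alpha),
\]
and therefore
\begin{equation}\label{eq:cauchy}
\dim\HW_{\lambda,\mu,\nu}=N_{\lambda,\mu,\nu}.
\end{equation}

\subsection{Gram matrices}
Fix $m\geq n$. Let $\omega$ be the symplectic form on $\CC^{2m}$, with symplectic
basis $e_1,\dots,e_m,e'_1,\dots,e'_m$, so that $\omega(e_i,e'_j)=\delta_{ij}$.
Let $Z$ be the variety of $2m\times n$ matrices $x$ whose columns
$x_1,\dots,x_n$ span an isotropic subspace. Then $\Sp(2m,\CC)$ acts on $Z$ on the
left, and $\GL(n,\CC)$ acts on the right. Define
\[
\pi:Z^3\to Y,\qquad
\pi(x,x',x'')=\big((\omega(x_i,x'_j)),\ (\omega(x'_i,x''_j)),\ (\omega(x''_i,x_j))\big).
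\]
This map is $G$-equivariant. The choice $x_i=e'_i$, $x'_i=-e_i-e'_i$,
$x''_i=e_i$ is sent to $y_0:=(I,I,I)$. Hence
\begin{equation}\label{eq:orbit}
y_0\cdot G\subseteq\pi(Z^3).
\end{equation}

\begin{lemma}\label{lem:gram}
$\mult^m_{\lambda,\mu,\nu}=\dim\{f\circ\pi: f\in\HW_{\lambda,\mu,\nu}\}$.
\end{lemma}

\begin{proof}
Let $\CC[Z]_\lambda$ be the space of $h\in\CC[Z]$ with $h(xb)=b^\lambda h(x)$ for
all invertible upper triangular $b$. We first check that
$\CC[Z]_\lambda\simeq V(\lambda)$. By Witt's theorem, the $\Sp(2m,\CC)$-orbit of
$x^0=(e_1,\dots,e_n)$ consists of the matrices of rank $n$ in $Z$. It is dense,
since the columns of any $x\in Z$ lie in some isotropic subspace of dimension
$n$. Thus $h\mapsto(s\mapsto h(sx^0))$ embeds $\CC[Z]_\lambda$ in the space of
regular functions on $\Sp(2m,\CC)$ that transform on the right by the character
$\lambda$ of the standard Borel subgroup. By the Borel-Weil theorem, that space
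is the irreducible module $V(\lambda)^*\simeq V(\lambda)$. The embedding is onto,
because $\CC[Z]_\lambda$ contains a product of top-left minors that equals $1$ at
$x^0$.

Consequently, the highest weight vectors of weight $\chi$ in the $G$-module
$\CC[Z^3]^{\Sp(2m,\CC)}$ form a space of dimension $\mult^m_{\lambda,\mu,\nu}$.

Since $\Sp(2m,\CC)$ is reductive, every invariant on $Z^3$ extends to an
invariant polynomial in $3n$ vectors of $\CC^{2m}$. The first fundamental theorem
\cite[Section~5.2]{GW} says that such a polynomial is a polynomial in the values
of $\omega$ on pairs of these vectors. On $Z^3$, each such value is zero or, up
to sign, a coordinate of $\pi$. So $\pi^*:\CC[Y]\to\CC[Z^3]^{\Sp(2m,\CC)}$ is a
surjection of $G$-modules. By complete reducibility, it is also surjective on
highest weight vectors of weight $\chi$.
\end{proof}

\section{Proof of Theorems~\ref{th:cones} and~\ref{th:double}}\label{sec:proof}

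For a polynomial $p(X)$ on $\Mat_n(\CC)$ and an integer $d\geq 0$, set
\[
q_d(p)=\sum_{i,j\in[n]^d}
(\partial_{i_1j_1}\cdots\partial_{i_dj_d}\,p)(I)\;
(\partial_{j_1i_1}\cdots\partial_{j_di_d}\,p)(I),
\]
where $\partial_{ab}=\partial/\partial X_{ab}$. In particular, $q_0(p)=p(I)^2$.
Conjugation fixes $I$. It also fixes the tensor $\sum_{a,b}E_{ab}\otimes E_{ba}$
of elementary matrices, which is the operator exchanging the two factors of
$\CC^n\otimes\CC^n$. Hence
\begin{equation}\label{eq:conj}
\text{$p(X)$ and $p(hXh^{-1})$ have the same value of $q_d$, for all $h\in\GL(n,\CC)$.}
\end{equation}

\begin{proposition}\label{prop:key}
If $\HW_{\lambda,\mu,\nu}\neq 0$, then some element of $\HW_{2\lambda,2\mu,2\nu}$
is nonzero at a point of $y_0\cdot G$.
\end{proposition}

\begin{proof}
The linear equations defining $\HW_{\lambda,\mu,\nu}$ are real, so this space
contains some $f\neq 0$ with real coefficients. For $y=(P,Q,R)$ and $d\geq0$, put
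\[
f_y(X)=f(PX,Q,R),\qquad F_d(y)=q_d(f_y).
\]
Then $F_d$ is a polynomial on $Y$. For $g\in G$ we have
\begin{equation}\label{eq:move}
f_{y\cdot g}(X)=f\big((Pg_2Xg_2^{-1},Q,R)\cdot g\big).
\end{equation}
In particular, $f_{y\cdot b}(X)=\chi(b)f_y(b_2Xb_2^{-1})$ for $b\in\Bo$. By
\eqref{eq:conj}, $F_d(y\cdot b)=\chi(b)^2F_d(y)$. So
$F_d\in\HW_{2\lambda,2\mu,2\nu}$ for every $d$, and it remains to choose $d$.

For $g\in\GL(n,\RR)^3$, consider the real polynomial
\[
\varphi_g(X)=f\big((X,I,I)\cdot g\big).
\]
By \eqref{eq:conj} and \eqref{eq:move}, $F_d(y_0\cdot g)=q_d(\varphi_g)$. Any
real triple with $Q$ and $R$ invertible has the form
$(X,I,I)\cdot(R,Q^\top,I)$, so the $\varphi_g$ are not all zero. Let $d$ be the
smallest order of vanishing at $X=I$ among all the $\varphi_g$, and let $\varphi$
be one that attains it.

For $h\in\GL(n,\RR)$,
\[
(h^\top Xh,I,I)=(X,I,I)\cdot\big(h,h,(h^\top)^{-1}\big).
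\]
Thus $\varphi(h^\top Xh)$ is again one of the $\varphi_g$. By the minimality of
$d$, the polynomial $\varphi$ vanishes to order at least $d$ at $h^\top h$, that
is, at every positive definite symmetric matrix. So if $d\geq1$ and $D$ is a
partial derivative of order $d-1$, then $D\varphi$ vanishes at
$I+s(E_{ab}+E_{ba})$ for all small real $s$. Differentiating in $s$ gives
\[
(\partial_{ba}D\varphi)(I)=-(\partial_{ab}D\varphi)(I).
\]
Applying this to each of the $d$ pairs of indices, we obtain
\[
q_d(\varphi)=(-1)^d\sum_{i,j\in[n]^d}
\big((\partial_{i_1j_1}\cdots\partial_{i_dj_d}\,\varphi)(I)\big)^2,
\]
a formula that also holds for $d=0$. The derivatives are real, and they are not
all zero because $\varphi$ has order exactly $d$ at $I$. Hence
$q_d(\varphi)\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:double}]
Lemma~\ref{lem:gram} and \eqref{eq:cauchy} give
$\mult^m_{\lambda,\mu,\nu}\leq N_{\lambda,\mu,\nu}$. If $N_{\lambda,\mu,\nu}>0$,
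then \eqref{eq:cauchy}, Proposition~\ref{prop:key} and \eqref{eq:orbit} provide
$F\in\HW_{2\lambda,2\mu,2\nu}$ with $F\circ\pi\neq0$. By Lemma~\ref{lem:gram},
$\mult^m_{2\lambda,2\mu,2\nu}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cones}]
Apply Theorem~\ref{th:double} to the integral multiples of a triple in
$(\Par_n^\QQ)^3$. Its two implications are the two inclusions.
\end{proof}

\begin{example}
Take $m=n=2$ and $\lambda=\mu=\nu=(1,1)$. Then $N_{\lambda,\mu,\nu}=1$, and
$\HW_{\lambda,\mu,\nu}$ is spanned by $f=\operatorname{tr}(JPJQJR)$, where
$J=E_{12}-E_{21}$. Each $\varphi_g$ is a nonzero multiple of
$f(X,I,I)=X_{12}-X_{21}$. So $d=1$, and $F_1(y_0)=-2$. The doubling is needed
here: $V(1,1)$ is the vector representation of
$\mathfrak{so}(5,\CC)\simeq\mathfrak{sp}(4,\CC)$, so
$\mult^2_{\lambda,\mu,\nu}=0$.
\end{example}

\section{A direct route to the extended Horn inequalities}\label{sec:horn}

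The outline of this section is a familiar one. We use a stability criterion of
the kind found by A.~Klyachko \cite{Klyachko} and A.~King \cite{AKing}, and then
the canonical destabilizing object of G.~Harder-M.~S.~Narasimhan \cite{HN}. The
additional observation is that this object is real, and that positivity then
forces condition~(2).

By homogeneity, we assume $\lambda,\mu,\nu\in\Par_n$. We may also take $t=1$ in
condition~(3), as noted in \cite{GORY}. Indeed, for $\alpha,\beta\in\Par_n$, let
$[\alpha,\beta]=(\alpha_1,\dots,\alpha_n,0^{2n},-\beta_n,\dots,-\beta_1)$. By a
formula of R.~King \cite{RKing}, \cite[Section~2.1.1]{HTW},
$N_{\kappa_1,\dots,\kappa_6}$ is the multiplicity of $[\kappa_2,\kappa_5]$ in
$[\kappa_3,\kappa_6]\otimes[\kappa_1,\kappa_4]$ for $\GL(4n,\CC)$. By the theorem
of A.~Knutson-T.~Tao \cite{KT}, the positivity of such a multiplicity is
unchanged when the three weights are multiplied by a positive integer.

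\subsection{Orthogonal pairs}
Let $L=L_1\oplus L_2\oplus L_3$ with $L_i=\CC^n$. View $y=(P,Q,R)$ as the
symmetric bilinear form on $L$ that vanishes on each $L_i$, and has matrices
$P,Q,R$ on $L_1\times L_2$, $L_2\times L_3$, $L_3\times L_1$. Then
$(y\cdot g)(u,v)=y(gu,gv)$. All subspaces of $L$ are taken to be of the form
$U=U_1\oplus U_2\oplus U_3$ with $U_i\subseteq L_i$.

Let $\CC^k\subseteq\CC^n$ be spanned by the first $k$ basis vectors, and let
$\pos(U_i)$ be the set of $k\in[n]$ with $U_i\cap\CC^k\neq U_i\cap\CC^{k-1}$.
Write $(\lambda^1,\lambda^2,\lambda^3)=(\lambda,\mu,\nu)$ and
$\lambda^i_{n+1}=0$, and define
\[
\wt(U)=\sum_{i}|\lambda^i_{\pos(U_i)}|
=\sum_{i,k}(\lambda^i_k-\lambda^i_{k+1})\dim(U_i\cap\CC^k).
\]
The second expression shows that $\wt$ is $\Bo$-invariant, weakly increasing
under inclusion, and supermodular:
\begin{equation}\label{eq:super}
\wt(U\cap U')+\wt(U+U')\geq\wt(U)+\wt(U').
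\end{equation}
Put $\theta(U,W)=\wt(U)+\wt(W)-\wt(L)$. Call $(U,W)$ a \emph{$y$-pair} if
$y(U,W)=0$.

If $U\subseteq W$, the \emph{type} of $(U,W)$ is the sextuple
$\sigma=(A,A',B,B',C,C')$ in which $A',B',C'$ are the sets $\pos(U_i)$ and
$A,B,C$ are the sets $[n]-\pos(W_i)$. It satisfies (1), and $\theta(U,W)$ equals
\[
\theta_\sigma:=|\lambda_{A'}|+|\mu_{B'}|+|\nu_{C'}|-|\lambda_A|-|\mu_B|-|\nu_C|.
\]
So inequality \eqref{eq:horn} reads $\theta_\sigma\leq0$.

Conversely, let $\sigma$ satisfy (1). Give degree $1$ to the basis vectors of $L$
indexed by $A',B',C'$, degree $-1$ to those indexed by $A,B,C$, and degree $0$ to
the others. Let $U_\sigma$ and $W_\sigma$ be spanned by the basis vectors of
degree $1$ and of degree $\geq0$, respectively. Let $Y^d\subseteq Y$ consist of
the forms supported on pairs of basis vectors whose degrees add to $d$. By the
Bruhat decomposition, the pairs of type $\sigma$ form the $\Bo$-orbit of
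$(U_\sigma,W_\sigma)$. Hence
\begin{equation}\label{eq:type}
\text{there is a $y$-pair of type $\sigma$}\iff y\in Y^{\leq0}\cdot\Bo.
\end{equation}

\begin{lemma}\label{lem:stab}
$(\lambda,\mu,\nu)\in\nlss(n)$ if and only if, for some $y\in Y$, every $y$-pair
has $\theta\leq0$.
\end{lemma}

\begin{proof}
($\Rightarrow$) After scaling the weights, choose $f\in\HW_{\lambda,\mu,\nu}$ and
$y$ with $f(y)\neq0$. If $(U,W)$ is a $y$-pair, then so is $(U\cap W,U+W)$. Let
$\sigma$ be the type of the latter. By \eqref{eq:super},
$\theta(U,W)\leq\theta_\sigma$. By \eqref{eq:type}, we may move $y$ by $\Bo$ into
$Y^{\leq0}$. Let $b_s\in\Bo$ multiply the basis vectors of degree $d$ by $s^d$.
As $s\to\infty$, the point $y\cdot b_s$ stays bounded, while
$f(y\cdot b_s)=s^{\theta_\sigma}f(y)$. So $\theta_\sigma\leq0$.

($\Leftarrow$) Let
$M=\bigotimes_{i,k}(\bigwedge^kL_i)^{\otimes(\lambda^i_k-\lambda^i_{k+1})}$. Let
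$v\in M$ be the tensor product of the wedges of the first $k$ basis vectors, so
that $bv=\chi(b)v$ for $b\in\Bo$. Let $G$ act on $Y\times M$ by
$g(y,v)=(y\cdot g^{-1},gv)$.

Suppose the orbit closure of $(y,v)$ meets $Y\times\{0\}$. The Hilbert-Mumford
criterion \cite[Theorem~1.4]{Kempf} gives a one-parameter subgroup $\rho$ of $G$
such that $\rho(s)(y,v)$ has a limit in $Y\times\{0\}$ as $s\to0$. Let
$L^{\geq k}$ be the sum of the $\rho$-weight spaces of $L$ of weight at least
$k$. Since $y\cdot\rho(s)^{-1}$ has a limit, each $(L^{\geq k},L^{\geq1-k})$ is a
$y$-pair. Computing each wedge in a basis adapted to this filtration, we see that
the lowest $\rho$-weight occurring in $v$ is
\[
\sum_{k\in\ZZ}k\big(\wt(L^{\geq k})-\wt(L^{\geq k+1})\big)
=\sum_{k\geq1}\theta(L^{\geq k},L^{\geq1-k})\leq0.
\]
This contradicts $\rho(s)v\to0$.

The orbit closure therefore misses $Y\times\{0\}$. So some invariant polynomial
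$h$ vanishes on $Y\times\{0\}$ but not at $(y,v)$. We may take $h$ homogeneous in
$M$, of some degree $t\geq1$. Then $h(\,\cdot\,,v)$ is a nonzero element of
$\HW_{t\lambda,t\mu,t\nu}$, and \eqref{eq:cauchy} applies.
\end{proof}

\subsection{A Chern number}
Let $\sigma$ satisfy (1) and (2). Let $\Omega_\sigma$ be the product of six
Schubert varieties: the closures of the $\Bo$-orbits of the three summands of
$U_\sigma$ and the three summands of $W_\sigma$, each in its own Grassmannian.
Its points are pairs $(U,W)$, not necessarily nested. By semicontinuity,
$\theta\geq\theta_\sigma$ on $\Omega_\sigma$. Let $\cU_i,\cW_i$ be the
tautological subbundles, and set
\[
\cE=\bigoplus_{i\neq j}\cU_i^*\otimes\cW_j^*.
\]
Each $y\in Y$ defines a section of $\cE$, whose zeros are the $y$-pairs in
$\Omega_\sigma$. The next computation is of the same kind as the count of
subrepresentations of a quiver in \cite{DSW}.

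\begin{lemma}\label{lem:chern}
$\displaystyle\int_{\Omega_\sigma}c_{\mathrm{top}}(\cE)
=N_{\tau(A),\tau(C'),\tau(B),\tau(A'),\tau(C),\tau(B')}$.
\end{lemma}

\begin{proof}
Write $s_\alpha(\cdot)$ for a Schur polynomial in the Chern roots of a bundle. On
the Schubert variety of subspaces in position $K\subseteq[n]$, with tautological
bundle $\cU$, Schubert calculus \cite[Section~14.7]{Fulton} gives
$\int s_\alpha(\cU^*)s_\beta(\cU^*)=c^{\tau(K)}_{\alpha,\beta}$.

By (2), the bundles $\cU_2\oplus\cU_3$ and $\cW_1$ have ranks $a=|A|$ and $n-a$.
The dual Cauchy identity \cite[I.4, Example~5]{Macdonald} yields
\[
c_{\mathrm{top}}\big((\cU_2^*\oplus\cU_3^*)\otimes\cW_1^*\big)
=\sum_\kappa s_\kappa(\cU_2^*\oplus\cU_3^*)\,s_{\tilde\kappa}(\cW_1^*).
\]
Here $\kappa$ lies in the $a\times(n-a)$ rectangle, and $\tilde\kappa$ is the
conjugate of its complement. Integrating over the $W_1$ factor keeps only the
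term with $\tilde\kappa=\tau([n]-A)$, that is, $\kappa=\tau(A)$. After treating
$W_2$ and $W_3$ likewise, we are left with
\[
\int s_{\tau(A)}(\cU_2^*\oplus\cU_3^*)\,s_{\tau(B)}(\cU_3^*\oplus\cU_1^*)\,
s_{\tau(C)}(\cU_1^*\oplus\cU_2^*).
\]
Expand each factor using
$s_\kappa(\cU_i^*\oplus\cU_j^*)=\sum c^\kappa_{\alpha,\beta}\,s_\alpha(\cU_i^*)s_\beta(\cU_j^*)$,
and integrate over the three remaining factors. The result is the six-fold sum.
\end{proof}

\subsection{Proof of Theorem~\ref{th:horn}}
($\Rightarrow$) Let $\sigma$ satisfy (1)--(3). By Lemma~\ref{lem:chern}, every
section of $\cE$ has a zero. So for every $y$ there is a $y$-pair with
$\theta\geq\theta_\sigma$. Lemma~\ref{lem:stab} gives $\theta_\sigma\leq0$.

($\Leftarrow$) Suppose $(\lambda,\mu,\nu)\notin\nlss(n)$. We find $\sigma$
satisfying (1)--(3) with $\theta_\sigma>0$. Choose a \emph{real} $y\in Y$ with
two properties:
\begin{itemize}
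\item[(a)] for every $\sigma$ satisfying (1), if $y\in Y^{\leq0}\cdot\Bo$, then
$Y^{\leq0}\cdot\Bo$ is Zariski dense in $Y$;
\item[(b)] if $\{i,j,k\}=\{1,2,3\}$, and $u\in L_j$, $v\in L_k$ are real vectors,
not both zero, with $y(u+v,L_i)=0$, then $y(u,v)\neq0$.
\end{itemize}
Property (a) holds outside a proper Zariski closed set. Property (b) holds at
$y_0$, where the hypothesis says $v=-u$ in $\RR^n$, and so $y_0(u,v)=-\|u\|^2$.
By compactness of the unit sphere, (b) also holds at all real points near $y_0$.
Hence $y$ exists.

Call a $y$-pair \emph{optimal} if it maximizes $\theta$. By
Lemma~\ref{lem:stab}, the maximum is positive. If $(U,W)$ and $(U',W')$ are
optimal, then $(U\cap U',W+W')$ and $(U+U',W\cap W')$ are $y$-pairs, and by
\eqref{eq:super} both are optimal. Fix an optimal pair $(U,W)$ with
$\dim W-\dim U$ as large as possible. Then
\begin{equation}\label{eq:extreme}
U\subseteq U'\text{ and }W\supseteq W'\quad\text{for every optimal }(U',W').
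\end{equation}

\emph{Condition} (1). The pair $(W,U)$ is optimal, so $U\subseteq W$ by
\eqref{eq:extreme}. The type $\sigma$ of $(U,W)$ satisfies (1), and
$\theta_\sigma>0$.

\emph{Condition} (2). The complex conjugate of $(U,W)$ is optimal, so $U$ and $W$
are defined over $\RR$ by \eqref{eq:extreme}. Enlarging $W$ does not decrease
$\theta$, so $W_i$ is the whole annihilator of the image of
\[
U_j\oplus U_k\to L_i^*,\qquad u+v\mapsto y(u+v,\,\cdot\,).
\]
Since $U\subseteq W$, we have $y(U_j,U_k)=0$. By (b), this real map is injective.
Hence $n-\dim W_i=\dim U_j+\dim U_k$, which is (2).

\emph{Condition} (3). Any $y$-pair in $\Omega_\sigma$ is optimal and has the same
dimensions as $(U,W)$, so it equals $(U,W)$ by \eqref{eq:extreme}. Thus $y$ gives
a section of $\cE$ with exactly one zero. It suffices to prove that
\begin{equation}\label{eq:dim}
\dim\Omega_\sigma\geq\rk\cE.
\end{equation}
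Indeed, an isolated zero then forces equality in \eqref{eq:dim}, and
$\int c_{\mathrm{top}}(\cE)$ is the multiplicity of that zero, which is positive
\cite[Proposition~14.1]{Fulton}. Lemma~\ref{lem:chern} then gives (3).

We prove \eqref{eq:dim} by a graded tangent space count, in the spirit of
\cite{BK06}. Let $\lb$ be the Lie algebra of $\Bo$, and let $\lb^d$ be spanned by
the elementary matrices in $\lb$ that lower the degree by $d$. Then
$Y^c\cdot\lb^d\subseteq Y^{c+d}$. By \eqref{eq:type} and (a), the map
$Y^{\leq0}\times\Bo\to Y$ is dominant. Its differential is therefore onto at some
point, which by equivariance we may take to be of the form $(y',1)$. So
$Y=Y^{\leq0}+y'\cdot\lb$ with $y'\in Y^{\leq0}$. Reducing modulo $Y^{\leq0}$ and
modulo $Y^{\leq1}$ gives
\[
\dim\lb^1+\dim\lb^2\geq\dim Y^1+\dim Y^2,\qquad \dim\lb^2\geq\dim Y^2.
\]
Now $\dim\Omega_\sigma$ counts the elementary matrices in $\lb$ that move
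$U_\sigma$, plus those that move $W_\sigma$. It equals $\dim\lb^1+2\dim\lb^2$.
The rank of $\cE$ counts the ordered pairs of basis vectors in different summands
of $L$, the first of degree $1$ and the second of degree $\geq0$. It equals
$\dim Y^1+2\dim Y^2$. Adding the two displayed inequalities proves
\eqref{eq:dim}.\qed

\end{document}
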